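\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ta}{\tau}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\act}[2]{{}^{#1}\mkern-1mu #2}

\begin{document}

\title[Hopf--Galois structures and skew braces]{A direct proof of the connection between Hopf--Galois structures and skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}


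\begin{abstract}
We give a short proof of the bijection, due to L.~Stefanello and S.~Trappeniers, between the Hopf--Galois structures on a finite Galois extension $L/K$ and the skew brace operations on its Galois group.

The proof compares two products on $\End_K(L)$. It rests on Dedekind's independence lemma, and it uses neither the Greither--Pareigis theorem, nor regular subgroups, nor opposite skew braces.

We also shorten the classification of the Galois extensions for which every Hopf--Galois correspondence is surjective.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite Galois extension $L/K$ with Galois group $(G,\circ)$. The Hopf--Galois structures on $L/K$, in the sense of S.~U.~Chase and M.~E.~Sweedler~\cite{CS69}, are the Hopf algebra actions on $L$ that can take the place of the action of $K[G]$. They were classified by C.~Greither and B.~Pareigis~\cite{GP87} in terms of the regular subgroups of $\Perm(G)$ that are normalised by the left translations.

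Regular subgroups also describe the braces of W.~Rump~\cite{Rum07} and the skew braces of L.~Guarnieri and L.~Vendramin~\cite{GV17}. The resulting link between the two subjects was noticed by D.~Bachiller~\cite{Bac16} and worked out by N.~P.~Byott and Vendramin in the appendix of~\cite{SV18}. After work of L.~N.~Childs~\cite{Chi18} and of A.~Koch and P.~J.~Truman~\cite{KT20}, it was turned by L.~Stefanello and S.~Trappeniers into an explicit bijection between the Hopf--Galois structures on $L/K$ and the operations $\cdot$ for which $(G,\cdot,\circ)$ is a skew brace. This is the main theorem of their paper~\cite[Theorem 3.1]{ST23}. It has since been extended to separable extensions~\cite{MLT24}, applied to the Hopf--Galois correspondence~\cite{ST23,STs24}, and used to study minimal structures~\cite{Tsa26,Dam26}.

The statement does not mention regular subgroups, but the proofs known to us pass through them. Together with the results it quotes, the proof in~\cite{ST23} has the following steps, of which the first two form the Greither--Pareigis theorem (see~\cite[section 6]{Chi00}):
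\begin{enumerate}
	\item Extend scalars, and classify the Hopf--Galois structures on the split algebra $L\otimes_K L$ by regular subgroups of $\Perm(G)$.
	\item Decide which of these descend to $L/K$, and compute the descended action.
	\item Translate the normalised regular subgroups into skew braces.
	\item Pass to the opposite skew brace, and carry the Hopf algebra and its action along an equivariant isomorphism.
\end{enumerate}

Here we replace this route by an argument inside $\End_K(L)$. This space has $G$ as an $L$-basis, so any group operation $\cdot$ on $G$ gives it a second product besides composition. A Hopf algebra descended from $L[G,\cdot]$ is then a set of endomorphisms of $L$, and the only axiom with real content is that the two products agree on it. By linearity in one variable and semilinearity in the other, this axiom \emph{is} the skew brace identity (Lemma~\ref{lemma: key}). This one observation gives both directions of the theorem, with no action left to compute.

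The other ingredients are not new. The ideas that $L\otimes_K H$ is a group algebra, and that $H$ is recovered from it by Galois descent, come from~\cite{GP87}. The coalgebra structure on $\End_K(L)$ is classical (see, for example,~\cite{Win74}), and Lemma~\ref{lemma: coalgebra} is dual to the description of Hopf--Galois extensions as Galois objects in~\cite{CS69}. Lemma~\ref{lemma: gamma} is the cocycle description of skew braces from~\cite{GV17}. We prove the three standard lemmas that we need, so that the whole argument is on the page.

Section~\ref{sec: preliminaries} contains these lemmas, and section~\ref{sec: main} the proof of the theorem. Section~\ref{sec: correspondence} is a complement, not needed for that proof, in which we shorten the concluding application of~\cite{ST23}.

\section{Preliminaries}\label{sec: preliminaries}

Throughout, $L/K$ is a finite Galois extension with Galois group $(G,\circ)$. We write $E=\End_K(L)$, an $L$-vector space via $(\ell f)(x)=\ell f(x)$, and we use $\circ$ for composition on the whole of $E$. By Dedekind's lemma the elements of $G$ are linearly independent over $L$. As $\dim_L E=[L:K]=|G|$, they form an $L$-basis of $E$.

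\subsection{Hopf--Galois structures}

Let $H$ be a $K$-Hopf algebra, let $\star\colon H\times L\to L$ be $K$-bilinear, and consider the $L$-linear map
\begin{equation*}
	j\colon L\otimes_K H\to E,\quad j(\ell\otimes h)(x)=\ell(h\star x).
\end{equation*}
The pair $(H,\star)$ is a \emph{Hopf--Galois structure} on $L/K$ if the following hold for all $h,k\in H$ and $x,y\in L$:
\begin{itemize}
	\item[(H1)] $(hk)\star x=h\star(k\star x)$ and $1\star x=x$;
	\item[(H2)] $h\star(xy)=\sum_{(h)}(h_{(1)}\star x)(h_{(2)}\star y)$ and $h\star 1=\ep(h)$;
	\item[(H3)] $j$ is bijective.
\end{itemize}
Two structures are identified if some isomorphism of their Hopf algebras respects the actions on $L$.

We make $E$ an $L$-coalgebra by setting $\Delta(\si)=\si\otimes\si$ and $\ep(\si)=1$ for $\si\in G$. Comparing coefficients, we see that its \emph{grouplike elements}, the nonzero $f$ with $\Delta(f)=f\otimes f$, are exactly the elements of $G$.

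\begin{lemma}\label{lemma: coalgebra}
	Condition \textup{(H2)} holds if and only if $j$ is an $L$-coalgebra homomorphism.
\end{lemma}

\begin{proof}
	Evaluate elements of $E\otimes_L E$ on $L\times L$ by $(f\otimes g)(x,y)=f(x)g(y)$. An element is determined by its values: if $\sum_{\si,\ta}c_{\si,\ta}\si(x)\ta(y)=0$ for all $x,y$, then Dedekind's lemma, applied in $x$ and then in $y$, gives $c_{\si,\ta}=0$. Moreover,
	\begin{equation*}
		\Delta(f)(x,y)=f(xy),\quad \ep(f)=f(1)
	\end{equation*}
	for $f\in G$, hence for all $f\in E$. Taking $f=j(1\otimes h)$, we see that the two identities of (H2) say that $\Delta j=(j\otimes j)\Delta$ and $\ep j=\ep$ on the elements $1\otimes h$, which span $L\otimes_K H$.
\end{proof}

\subsection{Galois descent}

Suppose that $(G,\circ)$ acts by automorphisms on a group $N$. We extend the action additively to $L[N]$ by $\act{\si}{(\ell\eta)}=\si(\ell)\,\act{\si}{\eta}$. The next result is a standard case of Galois descent.

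\begin{lemma}\label{lemma: descent}
	The structure maps of $L[N]$ make the fixed ring $H=L[N]^{(G,\circ)}$ a $K$-Hopf algebra, and $\ell\otimes h\mapsto \ell h$ is an $L$-Hopf algebra isomorphism $L\otimes_K H\to L[N]$.
\end{lemma}

\begin{proof}
	Take $K$-bases $(x_i)$ and $(y_i)$ of $L$ that are dual for the trace, so that $\sum_i x_i\Tr(y_i\ell)=\ell$ for all $\ell\in L$. By Dedekind's lemma, $\sum_i x_i\si(y_i)$ is $1$ for $\si=\id$ and $0$ otherwise. These two identities show that
	\begin{equation*}
		v\mapsto \sum_i x_i\otimes\sum_{\si\in G}\act{\si}{(y_iv)}
	\end{equation*}
	is, respectively, a left and a right inverse of $\ell\otimes h\mapsto \ell h$. It follows that $L[N]\otimes_L L[N]=L\otimes_K(H\otimes_K H)$ has fixed ring $H\otimes_K H$ under the diagonal action. The comultiplication, counit, and antipode of $L[N]$ are equivariant, so they restrict to $H$.
\end{proof}

\subsection{Skew braces}

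Let $\cdot$ be a second group operation on $G$, with inverses written $\si^{-1}$. Then $(G,\cdot,\circ)$ is a \emph{skew brace} if $\si\circ(\ta\cdot\ka)=(\si\circ\ta)\cdot\si^{-1}\cdot(\si\circ\ka)$ for all $\si,\ta,\ka\in G$.

\begin{lemma}[{\cite[Propositions 1.9 and 1.11]{GV17}}]\label{lemma: gamma}
	The triple $(G,\cdot,\circ)$ is a skew brace if and only if there is an action of $(G,\circ)$ on $(G,\cdot)$ by automorphisms such that
	\begin{equation}\label{eq: cocycle}
		\si\circ\ta=\si\cdot\act{\si}{\ta}\quad\text{for all }\si,\ta\in G.
	\end{equation}
	In this case the two groups have the same identity.
\end{lemma}

\begin{proof}
	Equation~\eqref{eq: cocycle} defines a bijection $\ta\mapsto\act{\si}{\ta}=\si^{-1}\cdot(\si\circ\ta)$ for each $\si$. The skew brace identity, multiplied on the left by $\si^{-1}$, says that these bijections are automorphisms of $(G,\cdot)$. If they are, then they form an action, because
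	\begin{equation*}
		(\si\circ\ta)\cdot\act{\si\circ\ta}{\ka}=\si\circ(\ta\circ\ka)=\si\cdot\act{\si}{(\ta\cdot\act{\ta}{\ka})}=(\si\circ\ta)\cdot\act{\si}{(\act{\ta}{\ka})},
	\end{equation*}
	and the identity $1$ of $(G,\cdot)$ satisfies $\si\circ 1=\si\cdot\act{\si}{1}=\si$.
\end{proof}

The action determined by~\eqref{eq: cocycle} is called the \emph{gamma function} of the skew brace.

\section{The connection}\label{sec: main}

We can now prove~\cite[Theorem 3.1]{ST23}.

\begin{theorem}[Stefanello--Trappeniers]\label{theorem: main}
	The operations $\cdot$ for which $(G,\cdot,\circ)$ is a skew brace are in bijection with the Hopf--Galois structures on $L/K$. The bijection sends $\cdot$ to the $K$-Hopf algebra $L[G,\cdot]^{(G,\circ)}$, formed with the Galois action on $L$ and the gamma function on $(G,\cdot)$, acting on $L$ by
	\begin{equation}\label{eq: action}
		\left(\sum_{\si\in G}\ell_\si\si\right)\star x=\sum_{\si\in G}\ell_\si\si(x).
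	\end{equation}
\end{theorem}

\begin{notation}
	For any group operation $\cdot$ on $G$, we identify the $L$-coalgebras $L[G,\cdot]$ and $E$ through their common basis $G$. So $E$ carries two products, $\cdot$ and $\circ$, and~\eqref{eq: action} reads $h\star x=h(x)$.
\end{notation}

\begin{lemma}\label{lemma: key}
	Let $\cdot$ be a group operation on $G$, take any action of $(G,\circ)$ on $(G,\cdot)$ by automorphisms, and put $H=L[G,\cdot]^{(G,\circ)}\subseteq E$. Then $\cdot$ and $\circ$ agree on $H$ if and only if~\eqref{eq: cocycle} holds.
\end{lemma}

\begin{proof}
	Both $G$ and $H$ span $E$ over $L$, the latter by Lemma~\ref{lemma: descent}. Therefore
	\begin{alignat*}{2}
		&h\circ k=h\cdot k &\quad&\text{for all }h\in H,\ k\in H\\
		\iff{}&\si\circ k=\si\cdot k &&\text{for all }\si\in G,\ k\in H\\
		\iff{}&\si\circ k=\si\cdot\act{\si}{k} &&\text{for all }\si\in G,\ k\in H\\
		\iff{}&\si\circ\ta=\si\cdot\act{\si}{\ta} &&\text{for all }\si\in G,\ \ta\in G.
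	\end{alignat*}
	The first step holds because $f\mapsto f\circ k$ and $f\mapsto f\cdot k$ are $L$-linear, the second because $k$ is fixed, and the third because $f\mapsto\si\circ f$ and $f\mapsto\si\cdot\act{\si}{f}$ are $\si$-semilinear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
	\emph{The map is well defined.} Let $(G,\cdot,\circ)$ be a skew brace and $H=L[G,\cdot]^{(G,\circ)}$. For the action~\eqref{eq: action}, the map $j$ is the isomorphism of Lemma~\ref{lemma: descent}. This gives (H3) and, by Lemma~\ref{lemma: coalgebra}, also (H2). By Lemmas~\ref{lemma: gamma} and~\ref{lemma: key}, the unit of $H$ is $\id_L$ and its product is composition, which is (H1).

	\emph{It is injective.} Suppose that two operations give the same structure. An isomorphism that respects the actions sends each endomorphism of $L$ to itself, so the two Hopf algebras are the same subset $H$ of $E$. The two group algebra products agree with $\circ$ on $H$. As they are $L$-bilinear and $H$ spans $E$, they are equal.

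	\emph{It is surjective.} Let $(H,\star)$ be a Hopf--Galois structure. By (H3) and Lemma~\ref{lemma: coalgebra}, we can identify the $L$-coalgebras $L\otimes_K H$ and $E$ via $j$. Then $H\subseteq E$ and $h\star x=h(x)$. Write $\cdot$ for the product of $L\otimes_K H$. The grouplike elements of a Hopf algebra form a group, and here they are the elements of the basis $G$. Hence $(G,\cdot)$ is a group, and $L\otimes_K H=L[G,\cdot]$ as $L$-Hopf algebras.

	The maps $\si\otimes\id_H$ give a semilinear action of $(G,\circ)$ on $L\otimes_K H$ by ring automorphisms, with fixed ring $H$. They are compatible with $\Delta$, so they permute the grouplike elements. Thus they restrict to an action on $(G,\cdot)$ by automorphisms, for which $H=L[G,\cdot]^{(G,\circ)}$ as $K$-Hopf algebras. By (H1), the products $\cdot$ and $\circ$ agree on $H$. By Lemmas~\ref{lemma: key} and~\ref{lemma: gamma}, $(G,\cdot,\circ)$ is a skew brace and this action is its gamma function. So $(H,\star)$ is the structure attached to $\cdot$.
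\end{proof}

\begin{remark}
	The proof gives a simple rule for the inverse bijection: view $H$ inside $E$, extend composition $L$-bilinearly from $H$ to $E$, and restrict the result to $G$. For instance, $H=K[G,\circ]$ gives back the operation $\circ$. No opposite operation appears, because the product of $H$ is never reversed.
\end{remark}

\section{The Hopf--Galois correspondence}\label{sec: correspondence}

The \emph{Hopf--Galois correspondence} of a structure $(H,\star)$ sends a $K$-sub Hopf algebra $H'$ to the intermediate field
\begin{equation*}
	L^{H'}=\{x\in L\mid h\star x=\ep(h)x\text{ for all }h\in H'\}.
\end{equation*}
A \emph{left ideal} of $(G,\cdot,\circ)$ is a subgroup of $(G,\cdot)$ that is stable under the gamma function. By~\eqref{eq: cocycle} and finiteness, it is also a subgroup of $(G,\circ)$.

\begin{corollary}[{\cite[Corollary 4.1]{ST23}}]\label{corollary: image}
	For the structure attached to a skew brace $(G,\cdot,\circ)$, the image of the Hopf--Galois correspondence consists of the fixed fields $L^I$ of the left ideals $I$.
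\end{corollary}

\begin{proof}
	The $L$-span of a $K$-sub Hopf algebra $H'$ is a $(G,\circ)$-stable sub Hopf algebra of $L[G,\cdot]$. A subcoalgebra containing $f=\sum_\si\ell_\si\si$ contains each $\ell_\si\si$, as one reads off from $\Delta(f)$. So this span is $L[I,\cdot]$ for a left ideal $I$. By Lemma~\ref{lemma: descent}, every left ideal $I$ arises in this way, from $H'=L[I,\cdot]^{(G,\circ)}$. Finally, the condition $f(x)=\ep(f)x$ is $L$-linear in $f$, so $L^{H'}=L^I$.
\end{proof}

In~\cite{ST23}, the sufficiency of the condition in the next theorem is derived from classifications of the possible groups $(G,\cdot)$, with separate arguments for odd and even order. We use instead a theorem of B.~Huppert~\cite{Hup53}: \emph{a finite group that is the product of two cyclic subgroups is supersoluble.} The factorisation to which we apply it is well known (see~\cite{BE22}), and products of cyclic groups were used in a similar way by C.~Tsang and C.~Qin~\cite{TQ20}. For necessity we follow~\cite{ST23}, writing out the examples.

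\begin{theorem}[{\cite[Theorem 4.24]{ST23}}]
	Every Hopf--Galois structure on $L/K$ has a surjective Hopf--Galois correspondence if and only if $(G,\circ)$ is cyclic and $p\nmid q-1$ for all prime divisors $p,q$ of $|G|$.
\end{theorem}

\begin{proof}
	Call a finite group $(G,\circ)$ \emph{bad} if, for some skew brace $(G,\cdot,\circ)$, some subgroup of $(G,\circ)$ is not a left ideal. By Theorem~\ref{theorem: main} and Corollary~\ref{corollary: image}, we must show that the stated condition holds exactly when $(G,\circ)$ is not bad.

	Assume the condition, and take a skew brace $(G,\cdot,\circ)$. Form $\Gamma=(G,\cdot)\rtimes(G,\circ)$ using the gamma function. By~\eqref{eq: cocycle}, both
	\begin{equation*}
		A=\{(1,\si)\mid\si\in G\}\quad\text{and}\quad B=\{(\si,\si)\mid\si\in G\}
	\end{equation*}
	are subgroups isomorphic to $(G,\circ)$. They meet trivially, so $\Gamma=AB$ is supersoluble. A chief factor of $\Gamma$ thus has prime order $q$, and it is central because $q-1$ is coprime to $|\Gamma|=|G|^2$. Hence $\Gamma$ is nilpotent. Given a divisor $d$ of $|G|=[\Gamma:A]$, we can therefore find, one Sylow subgroup at a time, a subgroup $U\supseteq A$ with $[U:A]=d$. Then $\{\ta\mid(\ta,1)\in U\}$ is a left ideal of order $d$, so it is the unique subgroup of $(G,\circ)$ of that order. Thus $(G,\circ)$ is not bad.

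	Conversely, assume that $(G,\circ)$ is not bad. The operation $\si\cdot\ta=\ta\circ\si$ gives a skew brace whose gamma function is conjugation, so all subgroups of $(G,\circ)$ are normal. Such a group is abelian or has the quaternion group $Q_8$ as a direct factor~\cite[Theorem 12.5.4]{Hal59}. A group with a bad direct factor is bad, as we can let $\cdot$ equal $\circ$ on a complementary factor. So it is enough to show that the groups below are bad. In each case the maps $\ta\mapsto\act{\si}{\ta}$ defined by~\eqref{eq: cocycle} respect $\cdot$, so we have a skew brace.
	\begin{itemize}
		\item $Q_8$, realised as $\Z/8\Z$ with $a\circ b=a+3^ab$ (a nonabelian group with one involution). Put $a\cdot b=a+b$, so that $\act{a}{b}=3^ab$. The subgroup $\{0,1,4,5\}$ is not stable.
		\item $\Z/p^r\Z\times\Z/p^s\Z$, with $p$ prime and $r\ge s\ge1$. Put
		\begin{equation*}
			(a,b)\cdot(c,d)=(a+c,\,b+d+ac),
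		\end{equation*}
		so that $\act{(a,b)}{(c,d)}=(c,d-ac)$. The first factor is not stable.
		\item $\Z/q^r\Z\times\Z/p^s\Z$, with $p,q$ primes, $p\mid q-1$, and $r,s\ge1$. Choose a unit $u$ of order $p$ modulo $q^r$ and put
		\begin{equation*}
			(a,b)\cdot(c,d)=(u^da+c,\,b+d),
		\end{equation*}
		so that $\act{(a,b)}{(c,d)}=(c+(1-u^d)a,d)$. The second factor is not stable.\qedhere
	\end{itemize}
\end{proof}

\end{document}
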